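# Moishezon manifolds and the centres of their projective modifications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a non-projective Moishezon manifold of dimension $n$, and let $Y$ be the centre of a projective modification of $X$. Bonavero and Andreatta bounded $\dim Y$ from below when the modification is a single blow-up of a submanifold, $\mathrm{Pic}(X)=\mathbf Z$ and $K_X$ is big. We treat arbitrary modifications. If $K_X$ is not nef, we prove their bound $2\dim Y\ge n$ with no assumption on $Y$. If $K_X$ is nef, we prove $2\dim Y\ge n-1$ with no assumption on the Picard group or the Kodaira dimension, provided that the normalization of $Y$ is projective or that $X$ is a scheme. We also study the cases of equality.

**Résumé.** Nous étendons à des modifications projectives arbitraires les minorations de Bonavero et d'Andreatta pour la dimension du centre, avec une hypothèse supplémentaire lorsque le fibré canonique est nef. Nous étudions aussi les cas d'égalité.

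---

A compact connected complex manifold $X$ is *Moishezon* if it is bimeromorphic to a projective variety. It then has a *projective modification*, that is, a bimeromorphic morphism $\pi:\tilde X\to X$ with $\tilde X$ projective [Moi]. We assume $n=\dim X\ge3$. We denote by $Y\subsetneq X$ a closed analytic subset such that $\pi$ is an isomorphism over $X\setminus Y$, and by $m$ the largest dimension of its components. The problem is to decide how small $m$ can be when $X$ is not projective.

The answer is known when $\pi$ is the blow-up of a submanifold $Y$, $\mathrm{Pic}(X)=\mathbf Z$ and $K_X$ is big. Bonavero [Bo] proved that $2m\ge n$ if $K_X$ is not nef. Andreatta [An] proved that $2m\ge n-1$ always holds. He also showed that in both extremal cases $Y\simeq\mathbf P^m$ and $N_{Y/X}\simeq\mathcal O(-1)^{\oplus(n-m)}$. In general, however, many blow-ups are needed, and $Y$ may be singular and reducible. Here $\pi$ is arbitrary.

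**Theorem 1.** *Assume that $X$ is not projective.*

*(a) Suppose that $X$ has Picard number one and that $K_X$ is big but not nef. Then $2m\ge n$. If $Y$ is irreducible with projective normalization, then $2m=n$ if and only if $Y\simeq\mathbf P^m$ and $N_{Y/X}\simeq\mathcal O(-1)^{\oplus m}$.*

*(b) Suppose that $K_X$ is nef. If the normalization of $Y$ is projective, or if $X$ is a scheme, then $2m\ge n-1$. If $Y$ is irreducible with projective normalization and $2m=n-1$, then this normalization is $\mathbf P^m$.*

The examples below use the following construction. Let $\rho:X\to T$ be a non-constant morphism to a projective variety with $\rho(Y)$ a point, and let $A$ be sufficiently ample on $T$. Take the double cover of $X$ branched over the pull-back of a general member of $|2A|$. It contains two disjoint copies of $Y$ with unchanged neighbourhoods, and its canonical bundle is the pull-back of $K_X+\rho^*A$. It is not projective if $X$ is not.

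**Example 1.** Examples 1 and 2 of [An] are non-projective manifolds with $Y\simeq\mathbf P^m$ and with normal bundle $\mathcal O(-1)^{\oplus(m+1)}$, respectively $\mathcal O(-1)^{\oplus m}$. Their double covers show that the bounds in Theorem 1(b) and in Theorem 2(a) below are attained.

**Example 2.** In Theorem 1(b) the normal bundle is no longer determined. Let $X_0$ be the manifold of [An, Example 1]. It has a birational morphism $\rho:X_0\to T$ contracting $Y_0\simeq\mathbf P^m$, with normal bundle $N=\mathcal O(-1)^{\oplus(m+1)}$, to a point $o$. Since $H^1(\mathrm{Sym}^jN^*)=0$ for all $j$, the map $\mathfrak m_o\to H^0(N^*)$ is onto. So a general section $h$ of $2A$ vanishing at $o$ induces a surjection $N\to\mathcal O$ with kernel $\Omega_{\mathbf P^m}$, and the divisor of $\rho^*h$ is smooth.

Let $X$ be the double cover branched along this divisor, and let $Y\simeq\mathbf P^m$ be the preimage of $Y_0$. Then $X$ is not projective, $K_X$ is nef and big, and $X\times_{X_0}\mathrm{Bl}_{Y_0}X_0$ is a projective modification with centre $Y$. The covering involution splits the normal bundle as
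$$N_{Y/X}\simeq\Omega_{\mathbf P^m}\oplus\mathcal O .$$
For $m=1$ this is one of Reid's pagodas [Re].

**Example 3.** Bigness of $K_X$ alone implies neither bound. By [An, Example 2], which follows [Ka], there is a projective manifold of dimension $2k\ge4$ with an elementary small contraction of several disjoint $E_i\simeq\mathbf P^k$ with normal bundles $\mathcal O(-1)^{\oplus k}$. Flip $E_1$ only. The result $X$ contains $Y\simeq\mathbf P^{k-1}$, and $\mathrm{Bl}_YX$ is projective. The sum of a line in $Y$ and a line in $E_2$ is numerically trivial, so $X$ is not projective. Here $2m=n-2$, and a double cover makes the canonical bundle big.

We deduce Theorem 1 from two more precise statements. Say that $K_X$ is *ample outside $Y$* if some system $|kK_X|$ has no base points on $X\setminus Y$ and embeds it.

**Theorem 2.** *(a) Suppose that $K_X$ is ample outside $Y$ and not nef. Then $Y$ contains a uniruled subvariety $F$ on which $-K_X$ is big, with*
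$$\dim F+m\ge n .$$
*In particular $2m\ge n$.*

*(b) Suppose that $X$ is not projective and $K_X$ is nef. Then $2m\ge n-1$, except possibly when there is a small birational morphism $f:X\to X'$ onto a normal projective variety, with $\emptyset\ne\mathrm{Exc}(f)\subset Y$, for which both of the following hold:*

*i) every curve contracted by $f$ is homologous to zero, over $\mathbf Q$, in its own fibre;*

*ii) no irreducible component of $\mathrm{Exc}(f)$ has projective normalization.*

**Theorem 3.** *Assume that the normalization of $Y$ is projective.*

*(a) If $2m=n$ in Theorem 2(a), then $Y$ has a component $Z$ with normalization $\nu:\mathbf P^m\to Z$ and $\nu^*K_X=\mathcal O(-1)$. If $Z$ meets no other component of $Y$, then $Z\simeq\mathbf P^m$ and $N_{Z/X}\simeq\mathcal O(-1)^{\oplus m}$.*

*(b) If $2m=n-1$ in Theorem 2(b), then $Y$ has a component $Z$ with normalization $\nu:\mathbf P^m\to Z$ and $\nu^*K_X=\mathcal O$. If $Y$ is normal and $\pi$ is the blow-up of $Z$ near a general point of $Z$, then $N_{Z/X}\simeq\mathcal O(-1)^{\oplus(m+1)}$.*

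**Remark 1.** The proofs in [Bo] and [An] use an extremal contraction of the blow-up. We compare instead the log discrepancies of $X$ with those of a log canonical model. This idea is due to Shokurov [Sh]. For projective contractions he deduced inequalities of Ionescu–Wiśniewski type [Wi] from the existence of flips, the dimension count [K-M-M, 5-1-17], and his conjectural bound for minimal log discrepancies. That bound has been proved in a recent preprint of Landi [La], and our results depend on it through (1.2) below.

**Remark 2.** For projective small contractions, the conclusion of Theorem 3(a) is due to Kawamata [Ka] when $n=4$. In higher dimensions, see [Zh] for smooth exceptional loci, and [C-M-S], [H-N] for the normalization. For the existence of rational curves on arbitrary non-projective Moishezon manifolds, see [V].

## 1. Some definitions and known results

We regard Moishezon spaces as proper algebraic spaces [Ar2]. Local statements about varieties are applied to them on étale charts. A normal space which is a finite image of a projective variety is projective, being the quotient of the Galois closure by a finite group. Hence, if $Y$ has projective normalization, so does every subvariety of $Y$.

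**Definition (1.1).** For a pair $(V,\Delta)$ and a prime divisor $E$ over $V$, we write $a(E,V,\Delta)$ for the *log* discrepancy. We omit $\Delta$ when it is zero. If $V$ is smooth, then $a(E,V)$ is at least the codimension of the centre of $E$.

**Theorem (1.2)** ([La]). *Let $(V,\Delta)$ be a klt pair and $W\subsetneq V$ an irreducible subvariety. Then some prime divisor $E$ over $V$ with centre $W$ has $a(E,V,\Delta)\le\operatorname{codim}W$.*

For closed points this is [La, Corollary 1.4]. The general case follows because $\mathrm{mld}_x=\mathrm{mld}_{\eta_W}+\dim W$ for a general point $x\in W$ [Am, Proposition 2.1].

**Theorem (1.3)** ([B-C-H-M]). *A projective klt pair of log general type has a log canonical model, which is klt. If $M$ is a Weil divisor on a klt variety $V$, then $\bigoplus_{k\ge0}\mathcal O_V(kM)$ is finitely generated.*

**Theorem (1.4)** ([H-M]). *If $(V,\Delta)$ is klt, the fibres of any projective resolution of $V$ are rationally chain connected.*

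**Theorem (1.5)** ([dF-E-M]). *Let $(\mathcal O,\mathfrak m)$ be the local ring of a smooth variety at a point of codimension $r$. Let $J$ be an $\mathfrak m$-primary ideal with multiplicity $e$ and log canonical threshold $c$. Then $e\ge(r/c)^r$. If equality holds, then $r/c$ is an integer and the integral closure of $J$ is $\mathfrak m^{r/c}$.*

**Definition (1.6).** Let $P$ be a normal projective variety of dimension $d$. A *minimal family* on $P$ is an irreducible component $\mathcal V$ of $\mathrm{RatCurves}^n(P)$ whose curves dominate $P$, and whose subfamily through a general point is proper.

Suppose that $P$ is covered by rational curves contracted by a given, possibly constant, morphism to a projective variety. Then a dominating family of such curves of least degree is minimal. Bend and break gives $\dim\mathcal V\le2d-2$ for every minimal family [Ko1, IV.2]. If equality holds, then $P\simeq\mathbf P^d$ and $\mathcal V$ is the family of lines [C-M-S].

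The next lemma is the usual Ionescu–Wiśniewski argument; compare [H-N, §2].

**Lemma (1.7).** *Let $Z$ be a component, of dimension $d$, of a closed analytic subset $T\subset X$, and suppose that its normalization $P$ is projective. Let $\ell\subset Z$ be the image of a general member of a minimal family $\mathcal V$ on $P$. Assume that every curve numerically equivalent to $\ell$ in $X$ lies in $T$. Then*
$$2d\ge n-1-K_X\cdot\ell .$$
*If equality holds, then $P\simeq\mathbf P^d$ and $\ell$ is the image of a line.*

**Proof.** Take a component of $\mathrm{Hom}(\mathbf P^1,X)$ through the normalization map of $\ell$. Its dimension is at least $n-K_X\cdot\ell$. Its curves sweep out an irreducible subset of $T$ containing a general point of $Z$, so they lie in $Z$. After normalizing the parameter space, they lift to $P$. The lift of $\ell$ is general in $\mathcal V$, so the general lifted curve belongs to $\mathcal V$. Hence
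$$n-3-K_X\cdot\ell\le\dim\mathcal V\le2d-2,$$
and the case of equality follows from (1.6). ∎

## 2. Proof of Theorems 2 and 3

Put $U=X\setminus Y$. After resolving its singularities, we may assume that $\tilde X$ is smooth. Let $H$ be a general very ample divisor on $\tilde X$ and put $D=\pi_*H$. Write
$$\pi^*D=H+G,\qquad K_{\tilde X}=\pi^*K_X+R .$$
The divisors $G$ and $R$ are effective and exceptional, and every exceptional divisor occurs in $R$.

We define a divisor $L=K_X+\Delta$ according to the two cases of the theorems.

In case (a) we take $\Delta=0$.

In case (b) we may assume $2m\le n-1$, so that $m\le n-2$. We take $\Delta=tD$ and also write $L=L_t$. Here $0<t<1$ is rational and so small that $R\ge tG$ and $nt<\mathrm{lct}(X,D)$. We have
$$K_{\tilde X}+tH=\pi^*L+(R-tG)=(\pi^*K_X+tH)+R .$$
By the first expression, sufficiently divisible multiples of $L$ and of $K_{\tilde X}+tH$ have the same sections. In the second, $\pi^*K_X+tH$ is ample, so these sections embed $U$.

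In both cases (1.3) gives a projective klt pair $(X',\Delta')$ with $L'=K_{X'}+\Delta'$ ample. The birational map $\varphi:X\dashrightarrow X'$ is an open embedding on $U$. Fix a sufficiently divisible $k$, so that $kL'$ is very ample and $H^0(X,kL)=H^0(X',kL')$ as spaces of meromorphic pluricanonical forms.

Let $\mathfrak b$ be the base ideal of $|kL|$ and $B\subset Y$ its zero set. Let $\Gamma$ be the normalized blow-up of $\mathfrak b$. It is the normalized graph of $\varphi$, so
$$(p,g):\Gamma\to X\times X'$$
is finite. Put $\Theta=p^*L-g^*L'$. Then $\mathfrak b\,\mathcal O_\Gamma=\mathcal O_\Gamma(-k\Theta)$. Thus $\Theta$ is effective with support $p^{-1}(B)$, and $-\Theta$ is $p$-ample. For every prime divisor $E$ over $X$,
$$a(E,X',\Delta')=a(E,X,\Delta)+\operatorname{ord}_E\Theta. \tag{2.1}$$

The open set $p^{-1}(U)$ is proper over $\varphi(U)$, so it equals $g^{-1}(\varphi(U))$. Therefore
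$$g^{-1}(g(\Theta))\subset p^{-1}(Y). \tag{2.2}$$
Finally, $L$ has positive degree on every curve meeting $U$. In other words,
$$L\cdot C\le0\ \Longrightarrow\ C\subset Y. \tag{2.3}$$

**Claim 1.** *We have $\dim g(\Theta)\le m-1$ in case (a), and $\dim g(\Theta)\le m$ in case (b).*

**Proof.** Let $W$ be a component of $g(\Theta)$. By (1.2) there is a divisor $E$ with centre $W$ and $a(E,X',\Delta')\le n-\dim W$. By (2.2) its centre $Z$ on $X$ lies in $Y$, so
$$a(E,X)\ge n-\dim Z\ge n-m .$$

In case (b), the choice of $t$ gives $t\operatorname{ord}_ED<a(E,X)/n$. So (2.1) yields
$$n-\dim W\ge a(E,X,tD)>\Bigl(1-\frac1n\Bigr)(n-m)\ge n-m-1,$$
and $\dim W\le m$.

In case (a), suppose that $\dim W\ge m$. Then
$$n-m\ge n-\dim W\ge a(E,X)+\operatorname{ord}_E\Theta\ge n-\dim Z\ge n-m .$$
Hence $\dim W=\dim Z=m$ and $\operatorname{ord}_E\Theta=0$. So $Z$ is a component of $Y$ not contained in $B$, and $\varphi$ maps it generically finitely to $W$.

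Let $z\in Z$ be general. Since $z\notin B$, we may view $z$ as a point of $\Gamma\setminus\Theta$. By (2.2), the fibre of $g$ through $z$ is contained in $Z$ near $z$, so $z$ is an isolated point of this fibre. The fibres of $g$ are connected, so this fibre is $\{z\}$. But it must meet $\Theta$, because $g(z)\in W$. This is a contradiction. ∎

**Claim 2.** *If $\Theta\ne0$, then $B$ contains a uniruled subvariety $F$ on which $-L$ is big, with $\dim F\ge n-1-\dim g(\Theta)\ge1$. In particular $L$ is nef if and only if $\Theta=0$.*

**Proof.** For this proof replace $\Gamma$ by a smooth projective model above it, keeping the notation $p,g,\Theta$. By Kodaira's lemma, $g^*L'\sim_{\mathbf Q}A+M$ with $A$ ample and $M$ effective. Moving a small multiple of $\Theta$ from $A$ to $M$, we may assume $\operatorname{Supp}M\supset\operatorname{Supp}\Theta$.

Let $s>0$ be the least number with $sM\ge\Theta$. Then some component $E$ of $\Theta$ does not occur in $sM-\Theta$, and
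$$(s+1)g^*L'-p^*L\sim_{\mathbf Q}sA+(sM-\Theta).$$
Let $\tilde F$ be a component of a general fibre of $E\to g(E)$. Its dimension is at least $n-1-\dim g(\Theta)$, which is positive by Claim 1. The formula shows that $-p^*L|_{\tilde F}$ is the sum of an ample and an effective divisor. So $p$ is generically finite on $\tilde F$, and $-L$ is big on $F=p(\tilde F)$.

Near a general point of $E$, the exceptional locus of $g$ coincides with $E$. Hence $\tilde F$ is an irreducible component of a fibre of $g$. By (1.4) it is covered by rational curves, and so is $F$. ∎

Theorem 2(a) follows at once from the two claims.

In case (b) there are two possibilities.

**(I)** No $L_t$ is nef. By the claims, for every small $t$ there is a uniruled $F_t\subset Y$ with $\dim F_t\ge n-1-m$ on which $-L_t$ is big.

**(II)** Some $L_{t_0}$ is nef. Then $L_t$ is nef for $0<t<t_0$, so $\Theta=0$ and $\varphi$ is a morphism $f$. It contracts exactly the curves $C$ with $K_X\cdot C=D\cdot C=0$, so it does not depend on $t$. Comparing two values of $t$, we see that $K_{X'}$ is $\mathbf Q$-Cartier and $K_X=f^*K_{X'}$. Since $X$ is not projective, $\mathrm{Exc}(f)$ is a non-empty subset of $Y$.

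By (1.4), every component $Z$ of $\mathrm{Exc}(f)$ is covered by contracted rational curves. If its normalization is projective, we apply (1.7) with $T=\mathrm{Exc}(f)$ to a minimal family of such curves and get
$$2\dim Z\ge n-1. \tag{2.4}$$

**Proof of Theorem 2(b).** Suppose that $2m<n-1$. Then (I) is impossible, so (II) holds, and (2.4) gives ii).

To prove i), suppose that a curve $C\subset f^{-1}(z)$ has non-zero class in $H_2(f^{-1}(z),\mathbf Q)$. Since $X'$ has rational singularities, $R^2f_*\mathcal O_X=0$. By the exponential sequence, some line bundle on a neighbourhood of $f^{-1}(z)$ has negative degree on $C$. By Grothendieck's existence theorem and Artin approximation [Ar1], such a line bundle exists on $X_S=X\times_{X'}S$ for a connected affine étale neighbourhood $S$ of $z$. As $X_S\to S$ is birational, we may write it as $\mathcal O(M)$ with $M$ effective.

By (1.3) we can form
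$$S^+=\operatorname{Proj}_S\bigoplus_{j\ge0}\mathcal O_S(jf_*M).$$
It is small over $S$ and isomorphic to $X_S$ over $f(U)$. Since $f$ is small, the normalized graph of $X_S\dashrightarrow S^+$ is the normalized blow-up of the base ideal of a multiple of $M$. Denote its projections again by $p,g$, and the transform of $M$ on $S^+$ by $M^+$. For small rational $\varepsilon>0$ put
$$\Theta=\varepsilon(p^*M-g^*M^+).$$
This divisor is effective and lies over $Y$. It is non-zero, because $M\cdot C<0$.

The canonical divisors of $X_S$ and $S^+$ are both pulled back from $S$. Hence (2.1) and (2.2) hold for the pairs $(X_S,\varepsilon M)$ and $(S^+,\varepsilon M^+)$. The proof of Claim 1 in case (b) then gives $\dim g(\Theta)\le m$. Since $(p,g)$ is finite,
$$n-1=\dim\Theta\le\dim p(\Theta)+\dim g(\Theta)\le2m,$$
a contradiction. ∎

**Proof of Theorem 3(a).** The variety $F$ of Theorem 2(a) now has dimension $m$, so it is a component $Z$ of $Y$. Its normalization $\nu:P\to Z$ is projective and uniruled. Let $\ell$ be the image of a general member of a minimal family on $P$. Since $-K_X$ is big on $Z$, we have $K_X\cdot\ell\le-1$. By (2.3) we may apply (1.7) with $T=Y$. It gives $K_X\cdot\ell=-1$, $P\simeq\mathbf P^m$ and $\nu^*K_X=\mathcal O(-1)$.

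Assume from now on that $Z$ meets no other component of $Y$. Then $Z$ is a connected component of $B$.

*Step 1: an upper bound for a multiplicity.* By Claim 1, general sections $s_1,\dots,s_m$ of $kK_{X'}$ have no common zero on $g(\Theta)$. View them as sections of $kK_X$, and let $J$ be the ideal they generate. On a neighbourhood $X^\circ$ of $Z$, the zero set of $J$ is $Z$ and $J\mathcal O_\Gamma=\mathcal O_\Gamma(-k\Theta)$. We work over $X^\circ$.

Since $Z$ has codimension $m$, the $s_i$ form a regular sequence. Their zero cycle is $e[Z]$, where $e$ is the multiplicity of $J$ at the generic point of $Z$. Thus $e[Z]=(kK_X)^m$ in $H^{2m}(X^\circ,\mathbf Z)$. Evaluating on the compact cycle $Z$ gives $e\,(Z\cdot Z)=(-k)^m$. As $Z\cdot Z$ is an integer,
$$e\le k^m. \tag{2.5}$$

*Step 2: an upper bound for a threshold.* Write $\Theta=\sum\theta_iE_i$ and $a_i=a(E_i,X)$. Each $E_i$ has dimension $2m-1$ and maps finitely to $Z\times g(\Theta)$. So its image is $Z\times W_i$ with $\dim W_i=m-1$.

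Let $\lambda=\max a_i/\theta_i$, attained at $E=E_1$, and put $\Lambda=\sum(1-a_i+\lambda\theta_i)E_i$. The coefficients of $\Lambda$ are at least $1$, the coefficient of $E$ is $1$, and
$$K_\Gamma+\Lambda=p^*K_X+\lambda\Theta=(1+\lambda)p^*K_X-\lambda g^*K_{X'}.$$
By adjunction [Ko2, §4.1], the restriction of $K_\Gamma+\Lambda$ to the normalization $\bar E$ of $E$ is $K_{\bar E}+\mathrm{Diff}$, with $\mathrm{Diff}\ge0$.

Let $\bar E\to\bar W$ be the Stein factorization of $\bar E\to W_1$, and let $\Phi$ be a general fibre. It is normal, and the induced map $q:\Phi\to P$ is finite and surjective. Write $K_\Phi=q^*K_P+\mathrm{Ram}$. Restricting the last formula to $\Phi$ gives
$$\mathrm{Ram}+\mathrm{Diff}|_\Phi\sim_{\mathbf Q}(m-\lambda)\,q^*\mathcal O(1). \tag{2.6}$$
The left side is effective, so $\lambda\le m$. Hence the log canonical threshold $c$ of $J$ at the generic point of $Z$ satisfies $c\le\lambda/k\le m/k$.

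Now (1.5) and (2.5) give
$$k^m\ge e\ge(m/c)^m\ge k^m .$$
So $\lambda=m$, and the integral closure of $J$ is generically $I_Z^k$. Therefore $p$ is the blow-up of $Z$ over the generic point of $Z$. Every $E_i$ dominates $Z$, so $\Theta=\Lambda=E$. In particular $E$ is $\mathbf Q$-Cartier and $K_\Gamma=p^*K_X+(m-1)E$.

*Step 3: $Z$ is smooth.* By (2.6), $\mathrm{Ram}=0$ and $\mathrm{Diff}|_\Phi=0$. By purity of the branch locus, $q$ is étale, hence an isomorphism. So the finite map $\bar E\to P\times\bar W$ is birational, and therefore an isomorphism.

Over a general point of $Z$ the pair $(\Gamma,E)$ is log smooth, with fibre $\mathbf P^{m-1}$. Thus $\bar W\simeq\mathbf P^{m-1}$, and $\mathrm{Diff}$ misses the general fibres of both projections of $\bar E\simeq\mathbf P^m\times\mathbf P^{m-1}$. It follows that $\mathrm{Diff}=0$.

Inversion of adjunction says that $(\Gamma,E)$ is plt near $E$ when $(\bar E,\mathrm{Diff})$ is klt, and then $E$ is normal [Ko2, 4.9 and 4.16]. So $\Gamma$ is klt and $E=\bar E$. The divisor $-E-K_\Gamma=-p^*K_X-mE$ is $p$-ample. Kawamata–Viehweg vanishing [K-M-M, 1-2-5] gives $R^1p_*\mathcal O_\Gamma(-E)=0$. Hence
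$$\mathcal O_{X^\circ}\to p_*\mathcal O_E=\nu_*\mathcal O_P$$
is onto. This means that $P\to X$ is a closed embedding, so $Z\simeq\mathbf P^m$.

*Step 4: the normal bundle.* Let $N=N_{Z/X}$. By adjunction $\det N(1)$ is trivial. The $s_i$ vanish to order $k$ along $Z$, and their initial forms are sections
$$\sigma_i\in H^0\bigl(Z,\mathrm{Sym}^k(N(1)^*)\bigr).$$
By Step 2 they have no common non-trivial zero on a general fibre of $N(1)$. So their resultant is a non-zero section of a power of $\det N(1)^*$, and it vanishes nowhere. Thus the $\sigma_i$ have no common non-trivial zero on any fibre.

On a line of $Z$, a line subbundle of $N(1)$ of positive degree would be annihilated by every $\sigma_i$. So there is none. Since $N(1)$ has degree zero, it is trivial on every line, and therefore trivial [O-S-S, I.3.2.1]. ∎

**Proof of Theorem 3(b).** In case (I) each $F_t$ has dimension $m$, so it is a component of $Y$. One component $Z$ occurs for a sequence $t\to0$. Let $\ell$ be the image of a general member of a minimal family on its normalization. Then $L_t\cdot\ell<0$ along this sequence. As $K_X$ is nef, we get $K_X\cdot\ell=0$ and $D\cdot\ell<0$. By (2.3), Lemma (1.7) applies with $T=Y$, and equality holds in it.

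In case (II) let $Z$ be any component of $\mathrm{Exc}(f)$. By (2.4) it has dimension $m$, and again equality holds in (1.7).

In both cases $Z$ is a component of $Y$ normalized by $\mathbf P^m$. For a suitable $t$, the image $\ell$ of a line satisfies
$$K_X\cdot\ell=0,\qquad D\cdot\ell\le0,\qquad L_t\cdot\ell\le0 .$$

Assume now the additional hypotheses. Then $Z\simeq\mathbf P^m$ is a connected component of $Y$. The bundle $N=N_{Z/X}$ has rank $m+1$ and degree $-(m+1)$.

We first show that $H^0(N|_\ell)=0$ for a general line $\ell$. Let $E\subset\tilde X$ be the exceptional divisor dominating $Z$, and let $b$ be its coefficient in $G$. Sections of $H$ are sections of $D$ vanishing to order at least $b$ along $Z$. Their initial forms $\tau\in H^0(Z,\mathrm{Sym}^bN^*\otimes D)$ compute their restrictions to $E$ over a dense open subset of $Z$.

A non-zero section $\sigma$ of $N|_\ell$ would define a curve in $E$ over $\ell$. On this curve the map given by $|H|$ is computed by the sections $\tau(\sigma)\in H^0(\ell,D|_\ell)$. That space has dimension at most one, so the curve would be contracted. This is impossible, as $H$ is very ample.

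Now let $\ell$ be any line in $Z$. We have
$$h^0(N_{\ell/X})=2m-2+h^0(N|_\ell),\qquad\chi(N_{\ell/X})=n-3=2m-2 .$$
By (2.3) all deformations of $\ell$ stay in $Z$. So near $[\ell]$ the reduction of the Douady space of $X$ is the Grassmannian of lines in $Z$, whose dimension is $\chi(N_{\ell/X})$.

The Douady space is locally cut out by $h^1(N_{\ell/X})$ equations in a manifold of dimension $h^0(N_{\ell/X})$. It is therefore a local complete intersection along the Grassmannian. It is smooth at a general line, so it is reduced and coincides with the Grassmannian. Its tangent spaces then have dimension $2m-2$, which gives $H^0(N|_\ell)=0$ for every line.

By the degree of $N$, it follows that $N|_\ell\simeq\mathcal O(-1)^{\oplus(m+1)}$ for every line. We conclude again by [O-S-S, I.3.2.1]. ∎

**Proof of Theorem 1.** In (a) we have $K_X\equiv cD$ with $c>0$. Then $\pi^*K_X-cG$ is ample, so $K_X$ is ample outside $Y$, and Theorems 2(a) and 3(a) apply. The converse in the equality statement is read off from the rank of the normal bundle.

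In (b), if $Y$ has projective normalization, then condition ii) of Theorem 2(b) cannot hold. If $X$ is a scheme, every irreducible curve meets some divisor not containing it, so condition i) cannot hold. The last assertion is contained in Theorem 3(b). ∎

## 3. Some remarks and a conjecture

**Remark (3.1).** If $\pi$ is the blow-up of a submanifold $Y$, then $Y$ is projective. Indeed, integrating a power of a Kähler form along the fibres of the exceptional divisor shows that the Moishezon manifold $Y$ is Kähler. So Theorems 2 and 3 contain [An, Theorem 1] when $\mathrm{Pic}(X)=\mathbf Z$.

That theorem is stated relative to a morphism $\rho:X\to T$ onto a projective variety, with $\rho(Y)$ a point, $\mathrm{Pic}(X/T)=\mathbf Z$ and $K_X$ $\rho$-big. If $\dim T<n$, these assumptions give $K_X\sim_{\mathbf Q}cD+\rho^*M$ with $c>0$. For $A$ sufficiently ample, $\pi^*(K_X+\rho^*A)-cG$ is then ample. The double cover described before Example 1 has canonical bundle ample outside the two copies of $Y$, and this bundle is nef exactly when $K_X$ is $\rho$-nef. So our results apply in the relative setting too, for arbitrary $\pi$.

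If $\rho$ is birational, then $\rho$-bigness is an empty condition. The positivity $c>0$, which is used in [An, (1.2.1)], must then be assumed, as Example 3 shows.

**Remark (3.2).** We have not excluded the exceptional case of Theorem 2(b), and we know no small resolution, other than an isomorphism, which satisfies condition i). Under i) no line bundle near a fibre detects the contracted curves, so our construction produces no second model to compare with $X$. Under ii) there is no polarization with which to choose a minimal family. Excluding this case is part of Shokurov's question on non-projective contractions [Sh, Question 1].

Example 2 suggests what the complete statement in the nef case should be; compare [Sh, Question 2].

**Conjecture.** *Let $X$ be a non-projective Moishezon manifold with $K_X$ nef. Then $2m\ge n-1$ for every projective modification. If equality holds, $m\ge2$ and $Y$ is irreducible, then $Y\simeq\mathbf P^m$ and $N_{Y/X}$ is either $\mathcal O(-1)^{\oplus(m+1)}$ or $\Omega_{\mathbf P^m}\oplus\mathcal O$.*

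## References

[Am] Ambro, F., On minimal log discrepancies, Math. Res. Lett. **6** (1999), 573–580.

[An] Andreatta, M., Moishezon manifolds, arXiv:alg-geom/9702005 (1997).

[Ar1] Artin, M., Algebraic approximation of structures over complete local rings, Publ. Math. IHÉS **36** (1969), 23–58.

[Ar2] Artin, M., Algebraization of formal moduli II, Ann. of Math. **91** (1970), 88–135.

[B-C-H-M] Birkar, C., Cascini, P., Hacon, C., McKernan, J., Existence of minimal models for varieties of log general type, J. Amer. Math. Soc. **23** (2010), 405–468.

[Bo] Bonavero, L., Sur des variétés de Moishezon dont le groupe de Picard est de rang un, Bull. Soc. Math. France **124** (1996), 503–521.

[C-M-S] Cho, K., Miyaoka, Y., Shepherd-Barron, N., Characterizations of projective space and applications to complex symplectic manifolds, Adv. Stud. Pure Math. **35** (2002), 1–88.

[dF-E-M] de Fernex, T., Ein, L., Mustață, M., Multiplicities and log canonical threshold, J. Algebraic Geom. **13** (2004), 603–615.

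[H-M] Hacon, C., McKernan, J., On Shokurov's rational connectedness conjecture, Duke Math. J. **138** (2007), 119–136.

[H-N] Höring, A., Novelli, C., Mori contractions of maximal length, arXiv:1201.4009.

[Ka] Kawamata, Y., Small contractions of four dimensional algebraic manifolds, Math. Ann. **284** (1989), 595–600.

[K-M-M] Kawamata, Y., Matsuda, K., Matsuki, K., Introduction to the minimal model problem, Adv. Stud. Pure Math. **10** (1987), 283–360.

[Ko1] Kollár, J., *Rational Curves on Algebraic Varieties*, Springer (1996).

[Ko2] Kollár, J., *Singularities of the Minimal Model Program*, Cambridge University Press (2013).

[La] Landi, A., Minimal log discrepancies are lower semicontinuous and bounded, preprint, arXiv:2611.30971 (2026).

[Moi] Moishezon, B., On $n$-dimensional compact varieties with $n$ algebraically independent meromorphic functions, Amer. Math. Soc. Transl. **63** (1967).

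[O-S-S] Okonek, C., Schneider, M., Spindler, H., *Vector Bundles on Complex Projective Spaces*, Birkhäuser (1980).

[Re] Reid, M., Minimal models of canonical 3-folds, Adv. Stud. Pure Math. **1** (1983), 131–180.

[Sh] Shokurov, V. V., Letters of a bi-rationalist IV. Geometry of log flips, arXiv:math/0206004.

[V] Villalobos-Paz, D., Moishezon spaces and projectivity criteria, arXiv:2105.14630.

[Wi] Wiśniewski, J. A., On contractions of extremal rays of Fano manifolds, J. reine angew. Math. **417** (1991), 141–157.

[Zh] Zhang, Q., Extremal rays on higher dimensional projective varieties, Math. Ann. **291** (1991), 497–504.
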